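\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\cp}{{\bf CP}}
\newcommand{\co}{{\cal O}}
\newcommand{\ci}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
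\newcommand{\eproof}{\ q.~e.~d. \vspace{0.15in}}

\begin{document}

\title{Universality for Moduli of Hypercomplex\\ and Quaternionic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Let $S$ be an affine scheme over the real algebraic numbers with compact real locus. We construct a simply connected compact manifold whose Teichm\"uller space of hypercomplex structures has a union of connected components homeomorphic to $\SO(3)\times S(\bR)$. These structures have holonomy in $\SL(n,\bH)$. The Kuranishi spaces of the underlying quaternionic structures are exactly the germs of $S$, nilpotents included. Up to a smooth factor, the same germs are Kuranishi spaces of hypercomplex 2-step nilmanifolds, and they appear on the Kuranishi spaces of simply connected HKT manifolds with holonomy in $\SL(n,\bH)$. Thus the Bogomolov--Tian--Todorov theorem has no analogue for hypercomplex deformations in any of these classes.

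\

\noindent Keywords: hypercomplex, quaternionic, HKT, nilmanifold, twistor space, deformation, Murphy's law.

\

\noindent AMS Subject Classification: Primary 32G07. Secondary 53C26, 32L25, 14P05.

\section{Introduction}

Principal torus bundles over hyperk\"ahler manifolds are a basic source of compact hypercomplex manifolds \cite{Joyce} \cite{Swann} \cite{GLV}. Over a flat torus they are 2-step nilmanifolds, and over K3 surfaces they can be simply connected. Their Obata connections have holonomy in $\SL(n,\bH)$, which makes them quaternionic counterparts of Calabi--Yau manifolds. The subject of this article is the shape of their moduli spaces.

Grantcharov, Pedersen and Poon \cite{GPP} treated the bundles associated to the real Heisenberg groups. They found that every infinitesimal hypercomplex deformation is integrable, although the obstruction space is not zero. Barberis, Dotti and Verbitsky \cite{BDV} then proved that all hypercomplex nilmanifolds have holonomy in $\SL(n,\bH)$, and suggested that some form of the Bogomolov--Tian--Todorov theorem might hold for them. For a single complex structure on a nilmanifold much more is known. Small deformations are invariant \cite{HST}, the Kuranishi space can be singular \cite{CF} \cite{Rol}, and many Teichm\"uller spaces have been described \cite{Wehler}. These results do not decide the hypercomplex question, where a whole sphere of complex structures has to deform at once.

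We show that hypercomplex moduli spaces are as complicated as real algebraic geometry allows, both locally and globally. Throughout, $S$ is an affine scheme of finite type over the field $\bR\cap\overline{\bQ}$ such that $S(\bR)$ is compact and non-empty. For $s\in S(\bR)$ we write $(S,s)$ for the real analytic germ, which need not be reduced. Compactness is no restriction on the germ, since an affine scheme can be placed in a sphere by inverse stereographic projection and replaced by its closure.

Section 2 contains the construction of the bundles and the twistor theory that we use. In Section 3 we reduce their deformation theory to linear algebra. In Section 4 we choose Chern classes for which this linear algebra reproduces the equations of $S$. The local consequences are drawn in Section 5. The first concerns nilmanifolds.

\begin{theorem}\label{thm1}
There are a compact 2-step nilmanifold and invariant hypercomplex structures $\ci_s$ on it, $s\in S(\bR)$, such that the Kuranishi space of hypercomplex deformations of $\ci_s$ is isomorphic to $(S,s)\times(\bR^d,0)$ for some $d$.
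\end{theorem}

This is Murphy's law in the sense of Vakil \cite{Vakil}, where a smooth factor is allowed. Over a product of K3 surfaces we can remove this factor, apart from the rotations of the triple of complex structures.

\begin{theorem}\label{thm2}
There are a simply connected compact manifold $X$ and a continuous family of hypercomplex structures $\ci_s$ on $X$, $s\in S(\bR)$, with holonomy in $\SL(n,\bH)$, such that for every $s$:
\begin{enumerate}
\item[(a)] the Kuranishi space of hypercomplex deformations of $\ci_s$ is isomorphic to $(\SO(3),1)\times(S,s)$;
\item[(b)] every small quaternionic deformation of $\ci_s$ is hypercomplex, and the Kuranishi space of quaternionic deformations is isomorphic to $(S,s)$.
\end{enumerate}
\end{theorem}

For instance, the scheme $t^2=0$ gives a quaternionic manifold which is rigid but not infinitesimally rigid. For complex manifolds the existence of such examples was a problem of Morrow and Kodaira, solved by Bauer and Pignatelli \cite{BP}.

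The examples of \cite{GPP} carry HKT metrics, which play the role of K\"ahler metrics in hypercomplex geometry. One could hope that such a metric restores unobstructedness. It does not.

\begin{theorem}\label{thm3}
For every $s\in S(\bR)$ there is a simply connected compact HKT manifold with holonomy in $\SL(n,\bH)$ with the following property. Its Kuranishi space of hypercomplex deformations has real points, arbitrarily close to the origin, at which its germ is $(S,s)\times(\bR^d,0)$ for some $d$.
\end{theorem}

Finally, in Section 6 we pass to deformations in the large. Let ${\cal T}(X)$ be the space of all hypercomplex structures on $X$, with the $C^\infty$ topology, modulo diffeomorphisms isotopic to the identity. A compactness argument with the Obata connection shows that our family cannot be left, even in a limit.

\begin{theorem}\label{thm4}
For the manifold $X$ of Theorem \ref{thm2}, the structures $\ci_s$ and their rotations define a homeomorphism from $\SO(3)\times S(\bR)$ onto an open and closed subset of ${\cal T}(X)$.
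\end{theorem}

In particular, every closed connected smooth manifold is homeomorphic to a connected component of ${\cal T}(X)/\SO(3)$ for some simply connected $X$.

The idea of breaking a system of equations into elementary operations and realizing each one geometrically comes from Mn\"ev's theorem \cite{Mnev} and its applications \cite{KM} \cite{Vakil}. Our treatment of holomorphic torus bundles follows H\"ofer \cite{Hofer} and Catanese \cite{Cat}, and equation (\ref{riemann}) below is the quaternionic form of Catanese's Riemann relation. The main new ingredient is a way to do arithmetic with this relation. Each variable is the length of the real axis in one copy of $\bH$ in the fiber, and squaring comes from the quadric on which a normalized K\"ahler class lies.

\section{Basic Constructions}

\subsection{Triples and frames}

Let $e_1,e_2,e_3$ be the standard basis of $\im\bH$. A hypercomplex structure on a module over a commutative $\bR$-algebra $A$ is a left action of $\bH\otimes A$. We denote the action of $e_a$ by $I_a$. A {\it triple} is a linear map $\gamma$ from $\im\bH\otimes A$ to the module which has the form $\gamma(v)=vz$ for some element $z$. We also write it as $(I_1z,I_2z,I_3z)$.

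We identify the twistor sphere $\cp^1$ with the conic $\nu^2=0$ in the projective plane of $\im\bH\otimes\bC$, so that $\nu=e_2+\sqrt{-1}e_3$ corresponds to $I_1$. Let $\ft$ be a real hypercomplex vector space of dimension $4k$. Its space of $(0,1)$-vectors at $\nu$ is
\[
F_\nu=\ker\nu=\nu\,\ft_\bC .
\]
These spaces form a subbundle $F\cong\co(-1)^{2k}$ of $\ft\otimes\co$, with quotient $E\cong\co(1)^{2k}$.

From now on $A$ is an Artin local $\bC$-algebra, and $\cp^1_A=\cp^1\times\Spec A$.

\begin{lemma}\label{linear}
Subbundles $F_A\subset\ft\otimes\co_{\cp^1_A}$ extending $F$ correspond bijectively to hypercomplex structures on $\ft\otimes A$ extending the given one. A linear map $\gamma:\im\bH\otimes A\to\ft\otimes A$ is a triple if and only if $\gamma(\nu)$ lies in $F_A$ for all $\nu$ on the conic.
\end{lemma}
\bproof
Since $\bH\otimes\bC=\End\bC^2$, a hypercomplex structure is an isomorphism $\bC^2\otimes A^{2k}\to\ft\otimes A$ modulo $\GL(2k,A)$. The associated subbundle is the image of $\co(-1)\otimes A^{2k}$. Conversely, any $F_A$ is isomorphic to $\co(-1)\otimes A^{2k}$ because $H^1(\End F)=0$. Its inclusion is given by a linear map $\bC^2\otimes A^{2k}\to\ft\otimes A$, which is invertible because its reduction is.

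If $\nu\gamma(\nu)=0$ on the conic, the quadratic polynomial $v\gamma(v)$ equals $v^2z$ for some $z$. Putting $v=e_a$ gives $\gamma(e_a)=e_az$. The converse is clear.
\eproof

Let $Y_0$ be a K3 surface or a 4-torus. Let $H=H^2(Y_0,\bQ)$ with its intersection form, of signature $(3,19)$ or $(3,3)$. We identify $H$ with $H_2(Y_0,\bQ)$. A {\it frame} is a linear map $\omega:\im\bH\to H_\bR$ such that the classes $\omega_a=\omega(e_a)$ satisfy $(\omega_a,\omega_b)=c\,\delta_{ab}$ with $c>0$. Frames over $A$ are defined in the same way, with $c$ a unit.

The three K\"ahler classes of a hyperk\"ahler structure on $Y_0$ form a frame, called its period. The class $\omega(\nu)$ spans $H^{2,0}$ for the complex structure $\nu$. All frames close to a period are the periods of a smooth family of hyperk\"ahler structures. This is linear algebra for the torus, and follows from the local Torelli theorem and Yau's theorem for the K3 surface \cite[Chapter 12]{Besse}.

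\subsection{Hypercomplex structures on torus bundles}\label{bundles}

Let $Y=Y_1\times\dots\times Y_N$, where each $Y_i$ is a copy of $Y_0$ with a hyperk\"ahler structure of period $\omega^i$. Let $\ft_\bQ$ be a rational vector space, with a hypercomplex structure on $\ft=\ft_\bQ\otimes\bR$. Let $\beta_i:H\to\ft_\bQ$ be linear maps whose sum $\beta:H^N\to\ft_\bQ$ is surjective. We assume that
\begin{equation}\label{riemann}
\beta_i\circ\omega^i \ \mbox{ is a triple for every } i.
\end{equation}
The image $\Lambda$ of $\bigoplus H_2(Y_i,\bZ)$ is a lattice in $\ft$, and $\beta$ defines a class in $H^2(Y,\Lambda)$. Let $f:X\to Y$ be the principal $\ft/\Lambda$-bundle with this Chern class, and let $\theta$ be a connection with harmonic curvature. The splitting $TX=f^*TY\oplus\ft$ defines an almost hypercomplex structure $\ci$ on $X$.

\begin{lemma}\label{integrable}
The structure $\ci$ is hypercomplex, with holonomy in $\SL(n,\bH)$. If $Y_0$ is a K3 surface, $X$ is simply connected. If $Y_0$ is a torus, $X$ is a 2-step nilmanifold and $\ci$ is invariant.
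\end{lemma}
\bproof
Fix $\nu$ and put $\sigma_i=\omega^i(\nu)$. The $(0,2)$-part of the curvature is
\begin{equation}\label{curvature}
\sum_i\frac{\overline\sigma_i\otimes\beta_i(\sigma_i)}{(\sigma_i,\overline\sigma_i)}.
\end{equation}
By (\ref{riemann}) it has values in $F_\nu$. Hence $d\theta^{1,0}$ has no $(0,2)$-part, which is the integrability condition. It also follows that the product $\Theta$ of the holomorphic volume form of $Y$ with the components of $\theta^{1,0}$ is closed. For $I_1$ we can normalize it so that $I_2\Theta=\overline\Theta$. The Obata connection satisfies $\nabla^{0,1}\Theta=\overline\partial\Theta=0$. Since $I_2$ is parallel, conjugation gives $\nabla^{1,0}\Theta=0$.

In the K3 case $\pi_2(Y)\to\pi_1(\ft/\Lambda)=\Lambda$ is onto, so $\pi_1(X)=0$. In the torus case the curvature is constant. The horizontal lifts of the constant vector fields, together with $\ft$, then span a 2-step nilpotent Lie algebra which parallelizes $X$, and $\ci$ is constant in this parallelism.
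\eproof

\subsection{Twistor theory}\label{twistor}

Let $W=X\times\cp^1$ and $Z=Y\times\cp^1$ be the twistor spaces. We write $p$ for both projections to $\cp^1$, and $\Psi:W\to Z$ for the holomorphic map induced by $f$.

Hypercomplex deformations of $X$ correspond to real deformations of $p:W\to\cp^1$ with fixed target, and quaternionic deformations correspond to real deformations of $W$ \cite{Sal} \cite{PP}. We denote the two deformation functors by $\Def(W/\cp^1)$ and $\Def(W)$. They have Kuranishi spaces \cite{Kur} \cite{Hor}, which inherit real structures from $W$. The resulting real analytic germs $\Kur(\ci)$ and $\Kur_q(\ci)$ are the Kuranishi spaces in our theorems. By Artin's approximation theorem \cite{Artin}, a real analytic germ is determined up to isomorphism by its completed local ring.

The real points of $\Kur(\ci)$ parametrize hypercomplex structures on $X$. Kuranishi's construction provides a continuous map $\kappa$ from a $C^\infty$-neighborhood of $\ci$ to these points. Each $\ci'$ in the neighborhood is isomorphic to the structure with parameter $\kappa(\ci')$, by a diffeomorphism which tends to the identity as $\ci'$ tends to $\ci$. The same holds for quaternionic structures.

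\section{Deformation Parameters of Torus Bundles}

Consider a hypercomplex structure on $\ft\otimes A$ and $N$ frames over $A$, each taken up to a unit, which reduce to the given data and satisfy (\ref{riemann}). Such collections are the $A$-points of an analytic germ $\cP$ defined over $\bR$. Let $G(A)$ be the group of elements of $\SO(3,A)$ which reduce to the identity. It acts on $\cP(A)$ through automorphisms of $\bH\otimes A$.

We use two conditions on the data.
\begin{description}
\item[Spanning.] For every $\nu$, the vectors $\beta_i\omega^i(\nu)$ span $F_\nu$.
\item[Separation] (when $Y_0$ is a torus). There is a $\nu$ with the following property. For all $i\neq i'$ there is a linear form $\chi$ on $E_\nu$ such that $\chi\circ\beta_{i'}=0$, while $\chi\circ\beta_i$ is a non-degenerate $(1,1)$-form on $Y_i$.
\end{description}

The aim of this section is the following result.

\begin{proposition}\label{periods}
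\begin{enumerate}
\item[(a)] If $Y_0$ is a K3 surface, then $\Def(W/\cp^1)\cong\cP$ and $\Kur(\ci)\cong\cP$. The fiber of the Kuranishi family over $t\in\cP$ is a torus fibration with periods $t$.
\item[(b)] If in addition the spanning condition holds, then $\Def(W)\cong\cP/G$.
\item[(c)] If $Y_0$ is a torus and both conditions hold, then $\Kur(\ci)\cong\cP\times(\bR^d,0)$ for some $d$.
\end{enumerate}
\end{proposition}

\subsection{Stability of the fibration}

We have $R^1\Psi_*\co_W=p^*F^*$. For the fibers $X_\nu\to Y_\nu$ over a point $\nu$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{five}
0\to H^1(Y_\nu,\co)\to H^1(X_\nu,\co)\to F_\nu^*\to H^2(Y_\nu,\co).
\end{equation}
An element $\chi\in F_\nu^*$ extends to the $(0,1)$-form $\chi(\theta^{0,1})$. So the last map is evaluation of $\chi$ on (\ref{curvature}). The spanning condition says that this map is injective, and then the middle map is zero.

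The next proof adapts Kodaira's argument for the stability of fibrations \cite{Kodaira}.

\begin{lemma}\label{stable}
Suppose that $Y_0$ is a K3 surface or that the spanning condition holds. For every deformation $W_A\to\cp^1_A$, the ringed space $Z_A=(Z,\Psi_*\co_{W_A})$ is a deformation of $Z$ over $\cp^1_A$.
\end{lemma}
\bproof
We use induction on the length of $A$. Let $B=A/(\epsilon)$, where $\epsilon\ne0$ is killed by the maximal ideal. There is an exact sequence
\[
0\to\co_Z\stackrel{\epsilon}{\to}\Psi_*\co_{W_A}\to\co_{Z_B}\stackrel{\delta}{\to}p^*F^* .
\]
If $\delta=0$, lifts of local coordinates identify $\Psi_*\co_{W_A}$ locally with $\co_Z\otimes A$, as required. The map $\delta$ is a derivation and kills the functions coming from $\cp^1_B$. It is therefore a section of $\Theta_{Z/\cp^1}\otimes p^*F^*$. A product of K3 surfaces has no holomorphic vector fields, so in this case $\delta=0$.

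In the torus case we work over a small disc $\Delta\subset\cp^1$. Let $z$ be a linear fiber coordinate on $Z_B$. Its branches $z_k$ on the sets of a cover differ by a cocycle of periods $c_{kl}\in\co(\Delta)\otimes B$. Since $H_1(Y,\bZ)$ is free, this lifts to a cocycle $\tilde c_{kl}$ with values in $\co(\Delta)\otimes A$. Pull back to $W$, refine the cover, and choose lifts $\tilde z_k$ of the branches to $W_A$. Then $\tilde z_k-\tilde z_l-\tilde c_{kl}$ is $\epsilon$ times a cocycle in $\co_W$. The image of its class in $R^1\Psi_*\co_W$ is $\delta(z)$. Thus for each $\nu\in\Delta$ the value of $\delta(z)$ is in the image of the middle map of (\ref{five}), which is zero.
\eproof

\subsection{The periods of a deformation}

We keep the hypotheses of Proposition \ref{periods}(a) or (c). The map $W_A\to Z_A$ is a family of complex tori with constant first homology $\Lambda$. Such a family is locally induced from the standard family over a Grassmannian, and two local identifications which respect the homology differ by a translation. The classifying map from $Z_A$ to the Grassmannian factors through $\cp^1_A$, because its reduction does and $p_*\co_{Z_A}=\co_{\cp^1_A}$. We obtain a subbundle $F_A\subset\ft\otimes\co_{\cp^1_A}$, with quotient $E_A$, such that $W_A$ is a torsor under $p^*E_A/\Lambda$.

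Torsors are described by the exact sequence
\begin{equation}\label{torsor}
H^1(Z_A,p^*E_A)\to H^1(Z_A,p^*E_A/\Lambda)\to H^2(Z,\Lambda)\to H^2(Z_A,p^*E_A).
\end{equation}
The class of $W_A$ in $H^2(Z,\Lambda)$ is the Chern class $\beta$. The sheaf $R^jp_*\co_{Z_A}$ is locally free and reduces to a sum of copies of $\co(j)$, while $E_A$ reduces to a sum of copies of $\co(1)$. Their tensor product has no first cohomology. Hence
\begin{equation}\label{leray}
H^j(Z_A,p^*E_A)=H^0(\cp^1_A,R^jp_*\co_{Z_A}\otimes E_A),
\end{equation}
and a surjection $A\to B$ induces surjections on these groups.

\begin{lemma}\label{pairs}
The set $\cP(A)$ is in natural bijection with the isomorphism classes of pairs $(Z_A,F_A)$ for which $\beta$ maps to zero in $H^2(Z_A,p^*E_A)$.
\end{lemma}
\bproof
Suppose first that $Y_0$ is a K3 surface. Deformations of a product of K3 surfaces are products and have no infinitesimal automorphisms. By the local Torelli theorem, $Z_A$ is equivalent to a collection of isotropic line subbundles $\sigma_i\subset H\otimes\co_{\cp^1_A}$ extending the given ones. We have $R^2p_*\co_{Z_A}=\bigoplus\sigma_i^*$. By (\ref{leray}), the condition on $\beta$ is that $\beta_i(\sigma_i)\subset F_A$ for all $i$. Each $\sigma_i$ is isomorphic to $\co(-2)$. It is therefore spanned by $\omega^i(\nu)$ for a linear map $\omega^i:\im\bH\otimes A\to H\otimes A$, unique up to a unit. Isotropy means that $\omega^i$ is a frame. Lemma \ref{linear} now gives the assertion.

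Suppose that $Y_0$ is a torus. Put $V_i=H_1(Y_i,\bC)$ and $V=\bigoplus V_i$. A twistor line extends to a section of $Z_A$, since $H^1(\co(1))=0$. So $Z_A$ is determined by a subbundle $U_A\subset V\otimes\co_{\cp^1_A}$ extending the bundle of $(0,1)$-vectors. Regard $\beta$ as a $\ft$-valued 2-form on $V$. Since $R^2p_*\co_{Z_A}=\wedge^2U_A^*$, the condition is $\beta(U_A,U_A)\subset F_A$. We claim that it forces $U_A$ to be a direct sum of subbundles $U_{i,A}\subset V_i\otimes\co$.

Let $(R,\fm)$ be the local ring of $\cp^1_A$ at the point $\nu$ of the separation condition, and write $V_i=U_i\oplus\overline U_i$ at this point. Over $R$ the bundle $U_A$ is the graph of a matrix $\phi$ with entries in $\fm$ and blocks $\phi_{li}:U_i\to\overline U_l$. Let $\fa$ be the ideal generated by the entries of the blocks with $l\ne i$. For $u\in U_i$ and $u'\in U_{i'}$ with $i\neq i'$, we have
\[
\beta(u+\phi u,u'+\phi u')\equiv\beta_i(u,\phi_{ii'}u')+\beta_{i'}(\phi_{i'i}u,u')\pmod{\fm\fa}.
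\]
The right hand side is therefore zero in $E_\nu\otimes\fa/\fm\fa$. Apply the form $\chi$ of the separation condition. As $\chi\circ\beta_i$ pairs $U_i$ perfectly with $\overline U_i$, the entries of $\phi_{ii'}$ lie in $\fm\fa$. Hence $\fa=0$ by Nakayama's lemma. Thus $U_A$ is preserved by the projections onto the $V_i$ near $\nu$, and so everywhere. This proves the claim.

The Pl\"ucker map identifies the planes in $V_i$ with the isotropic lines in $\wedge^2V_i=H_\bC$. We put $\sigma_i=\wedge^2U_{i,A}$ and finish as in the first case.
\eproof

\noindent{\it Proof of Proposition \ref{periods}: }
Lemmas \ref{stable} and \ref{pairs} define a period map $\Def(W/\cp^1)\to\cP$. It is real, because the real structure of $W$ is the identity on $X$ and conjugation on the conic.

The period map is formally smooth. Indeed, let $A\to B$ be onto, let $W_B$ be a deformation, and suppose its periods lift to $(Z_A,F_A)\in\cP(A)$. By (\ref{torsor}) there is a torsor over $Z_A$ with class $\beta$. Its restriction differs from $W_B$ by an element of $H^1(Z_B,p^*E_B)$. We lift this element by (\ref{leray}) and correct the torsor. It follows that the completed local ring of $\Kur(\ci)$ is a power series ring over that of $\cP$, which proves (c).

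In the K3 case $H^1(Z_A,p^*E_A)=0$, so two deformations with the same periods are isomorphic as torsors. On the closed fiber the isomorphism is translation by a section of $p^*E/\Lambda$. Since $H^1(Z,\Lambda)=0$, this section comes from $H^0(\cp^1,E)$ and lifts to $A$. We can therefore make the isomorphism the identity on the closed fiber, and the period map is bijective. The local Torelli theorem and the sequence (\ref{torsor}) apply equally over a small Stein representative of $\cP$. They give an analytic family of torsors over $\cP$ with the tautological periods. Its classifying map to the Kuranishi space is an isomorphism on completions, hence an isomorphism. This proves (a).

Under the hypothesis of (b), the sequence (\ref{five}) gives $H^1(X_\nu,\co)=0$ for all $\nu$, so $R^1p_*\co_W=0$. The first step in the proof of Lemma \ref{stable}, with $p$ in place of $\Psi$, shows that $(\cp^1,p_*\co_{W_A})$ is a deformation of $\cp^1$ for any deformation $W_A$ of $W$. It is trivial, and its trivializations form one orbit of $G(A)$. Thus $\Def(W)=\Def(W/\cp^1)/G$.
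\eproof

\section{Chern Classes with Prescribed Equations}

In this section $Y_0$ may be either a K3 surface or a torus. We prove the following.

\begin{proposition}\label{realize}
There are $\ft_\bQ$ and $\beta_1,\dots,\beta_N$, and a continuous family of data as in Section \ref{bundles} with these Chern classes, parametrized by $s\in S(\bR)$, with the following properties. The spanning condition holds, and so does the separation condition if $Y_0$ is a torus. At each $s$ there is a $G$-equivariant isomorphism $\cP\cong(\SO(3),1)\times(S,s)$.
\end{proposition}

\subsection{A family of periods and a normal form}

Let $M_2=\bQ^3$ with coordinates $\xi,\eta,\rho$ and quadratic form $\xi\eta-\rho^2$. Put $h_0=(1,1,0)$, $M_1=\{\rho=0\}$ and $M_0=\bQ h_0$. Let $L_d=M_d\oplus\bQ^2$, where the second summand has the form $y_2^2+y_3^2$. A real point $h$ of the hyperboloid $(h,h)=1$ determines the orthonormal vectors
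\begin{equation}\label{frame}
\omega_1=(h,0,0),\qquad \omega_2=(0,1,0),\qquad\omega_3=(0,0,1).
\end{equation}
We denote this frame by $\omega^h$.

Since $H$ contains three orthogonal hyperbolic planes, $L_2$ embeds isometrically in $H$. The rational embeddings are dense among the real ones, by Witt's theorem and because the orthogonal group is generated by reflections. Some real embedding takes $\omega^{h_0}$ to a period, and periods form an open set of frames. We may therefore fix a rational embedding $L_2\subset H$ and a number $0<\delta<1$ such that the frames $\omega^h$ with
\[
|\xi(h)-1|<\delta,\qquad|(\xi+\rho)(h)-1|<\delta
\]
are the periods of a smooth family of hyperk\"ahler structures on $Y_0$.

\begin{lemma}\label{normal}
The scheme $S_\bR$ is isomorphic to an open and closed subscheme of the solution scheme of a finite system of the following kind. There are $44$ constant variables $x_j=1$, one of which is $x_0$. Every other equation has one of the forms
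\begin{equation}\label{system}
x_c=r x_a+r'x_b\quad(r,r'\in\bQ),\qquad\qquad x_c=x_b^2,
\end{equation}
with distinct indices, and with $b,c\neq0$ in the second form. Moreover $|x_j-1|<\delta$ on $S(\bR)$ for all $j$.
\end{lemma}
\bproof
The scheme $S$ has a model over a real number field. Regard this model as a scheme over $\bQ$, with equations $P_1,\dots,P_l\in\bQ[t_1,\dots,t_m]$. Its base change to $\bR$ contains $S_\bR$ as an open and closed subscheme.

Start with the constant variables and the variables $1+\epsilon t_k$, for a small rational $\epsilon\ne0$. Adjoin new variables one at a time by equations (\ref{system}), allowing only those which stay within $\delta$ of $1$ on the compact set $S(\bR)$. At each stage the solution scheme is the affine $m$-space.

Call a polynomial $P$ admissible if $1+\epsilon P$ can be obtained as a variable for some rational $\epsilon\neq0$. By combining with a constant variable, we can then obtain it for every smaller $|\epsilon|$. Taking averages shows that the admissible polynomials form a vector space. It contains $1$ and the $t_k$. It is closed under squaring, since $(1+\epsilon P)^2=1+\epsilon(2P+\epsilon P^2)$. So every polynomial is admissible. Finally, construct variables $1+\epsilon P_k$ and set each of them equal to $x_0$ by an equation of the first form.
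\eproof

\subsection{Cells}

For $x>0$, let $\bH_x$ be the real vector space $\bH$ with the hypercomplex structure obtained from left multiplication by stretching the real axis by the factor $x$. Thus
\[
I_ax=e_a,\qquad I_ae_a=-x,\qquad I_ae_b=e_ae_b\quad(a\neq b).
\]
Let $\ft_\bQ$ be a sum of copies of the rational quaternions, one {\it block} for each variable in Lemma \ref{normal}. A subscript $j$ on a quaternion places it in the $j$-th block. To a point $s=(x_j)$ of $S(\bR)$ we associate the hypercomplex structure $\ft=\bigoplus\bH_{x_j}$.

A {\it cell} consists of a subspace $L\subset H$, a linear map $\alpha:L\to\ft_\bQ$, and a period $\omega$ with values in $L_\bR$, depending on $s$, such that $\alpha\circ\omega$ is a triple. Our first cell is
\[
\mbox{(C0)}\qquad L=L_0,\qquad\omega=\omega^{h_0},\qquad\alpha(\omega_a)=\sum_{{\rm all}\ j}(e_a)_j .
\]
The other cells are specified by a number $d$, a set of indices $J$, and linear forms $\ell_j$ on $M_d$ for $j\in J$. We put $L=L_d$ and
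\begin{equation}\label{alpha}
\alpha(h,y_2,y_3)=\sum_{j\in J}\bigl(-\ell_j(h)+y_3e_2-y_2e_3\bigr)_j .
\end{equation}
The period is $\omega^h$, where $h$ is the point of the hyperboloid in $M_d\otimes\bR$ with $\ell_j(h)=x_j$ for all $j\in J$. Then $\alpha\circ\omega^h$ is the triple of $z=\sum_{j\in J}(e_1)_j$. We use the following cells.

\begin{center}
\begin{tabular}{llcl}
 & one cell for each & $d$ & linear forms\\ \hline
(C1) & constant variable $x_j$ & $0$ & $\ell_j=\xi$\\
(C2) & other variable $x_j$ & $1$ & $\ell_j=\xi$\\
(C3) & other variable $x_j$ & $2$ & $\ell_0=\xi,\ \ell_j=\xi+\rho$\\
(C4) & equation $x_c=rx_a+r'x_b$ & $2$ & $\ell_a=\xi,\ \ell_b=\xi+\rho,\ \ell_c=r\ell_a+r'\ell_b$\\
(C5) & equation $x_c=x_b^2$ & $2$ & $\ell_0=\xi,\ \ell_b=\xi+\rho,\ \ell_c=\eta+2\rho$
\end{tabular}
\end{center}

On the hyperboloid we have $\eta=(1+\rho^2)/\xi$, and $\xi=1$ implies $\eta+2\rho=(\xi+\rho)^2$. So $h$ is unique in every case. It always exists in (C1)--(C3), and it exists in (C4) and (C5) exactly when the corresponding equation holds.

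Let $\pi$ be the automorphism of $\bH$ which permutes the $e_a$ cyclically. For each cell (C1) or (C2) we also include the two {\it rotated} cells $(L,\pi^{\pm1}\circ\alpha,\omega\circ\pi^{\mp1})$.

Fix a point $\nu=\sum\nu_ae_a$ of the conic with all $\nu_a\neq0$.

\begin{lemma}\label{rigid}
Consider any cell and put $\sigma=\omega(\nu)$. If $y\in L_\bC$ satisfies $(y,\sigma)=0$ and $\alpha(y)\in F_\nu$, then $y$ is a multiple of $\sigma$.
\end{lemma}
\bproof
In one block, $F_\nu$ and its conjugate span the whole complexified block. Hence $F_\nu$ meets the complexification of a real hyperplane of the block in a line. For each block on which $\alpha$ is non-zero, the component of $\alpha(y)$ is therefore a multiple of the component of $\alpha(\sigma)$. This settles (C0).

For the cells (\ref{alpha}) the multiple is $y_2/\nu_2$ in every block. After subtracting this multiple of $\sigma$, we have $y=(h',0,0)$ with $\ell_j(h')=0$ for $j\in J$ and $(h',h)=0$. Since $\xi(h)\neq0$, the table shows that
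\begin{equation}\label{span}
\mbox{the forms $\ell_j$, $j\in J$, and $(h,\cdot\,)$ span the dual of $M_d\otimes\bC$.}
\end{equation}
So $h'=0$. The rotated cells follow by symmetry.
\eproof

\subsection{Confining the periods}

We must prevent the period of a cell from leaving $L$. To do this we attach to each cell {\it two} factors $Y_i$ of the base, both with the period of the cell. Let $c_1,c_2,\dots$ be an orthogonal basis of $K=L^\perp$, which is negative definite and non-zero. For each of the two factors put
\[
\beta_i=\alpha\circ{\rm pr}_L+\sum_k(c_k,\cdot\,)\,w_{i,k}.
\]
The vectors $w_{i,k}$ are rational vectors in the sum $\ft'\cong\bH^{44}$ of the constant blocks. We choose them so that for any two distinct factors $i,i'$, with cell maps $\alpha,\alpha'$,
\begin{equation}\label{generic}
\parbox{0.8\textwidth}{the vectors $w_{i,k}$ and $w_{i',k}$ together are linearly independent over $\bH$ modulo the $\bH$-span of the projections to $\ft'$ of the images of $\alpha$ and $\alpha'$.}
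\end{equation}
Since $2\dim H\le44$, these are finitely many non-empty Zariski open conditions, so they have a rational solution. They do not involve $s$. The projection to $\ft'$ is $\bH$-linear, so (\ref{generic}) implies the corresponding independence over $\bC$ in $E_\nu$.

Condition (\ref{riemann}) holds because the periods lie in $L$. In each block, the cell (C1) or (C2) and its rotations give the triples of $z=e_1,e_2,e_3$. For every point of the conic, multiplication by it has a one-dimensional kernel on $\im\bH\otimes\bC$, by the first observation in the proof of Lemma \ref{rigid}. It therefore maps this space onto the $(0,1)$-space of the block. This is the spanning condition.

The images of the same cells are three distinct hyperplanes of the block, and each occurs for two factors. Hence
\begin{equation}\label{delete}
\mbox{$\beta$ is surjective, and remains so when any two factors are deleted.}
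\end{equation}

For $i\ne i'$, condition (\ref{generic}) gives a form $\chi$ on $E_\nu$ with $\chi\circ\beta_{i'}=0$ and $\chi\circ\beta_i=(c_1,\cdot\,)$. On a torus the class $c_1$ is a non-zero constant anti-self-dual form, so it is non-degenerate and of type $(1,1)$. This is the separation condition.

\begin{lemma}\label{confine}
For any point of $\cP(A)$, the two frames attached to a cell agree up to a unit and take values in $L\otimes A$.
\end{lemma}
\bproof
Let $R$ be the local ring of $\cp^1_A$ at $\nu$. Let $\sigma=\sigma_L+\sigma_K$ and $\sigma'=\sigma'_L+\sigma'_K$ generate the period lines of the two factors $i,i'$ over $R$. Choose a linear form $\lambda$ on $L_\bC$ which is non-zero on the undeformed vector $\omega(\nu)$, and normalize by $\lambda(\sigma_L)=\lambda(\sigma_L')=1$. Then $(y,u,u')=(\sigma_L-\sigma'_L,\sigma_K,\sigma'_K)$ solves the homogeneous $R$-linear system
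\begin{gather*}
\lambda(y)=0,\qquad (y,\sigma_L+\sigma'_L)+(u,\sigma_K)-(u',\sigma'_K)=0,\\
\alpha(y)+\beta_i(u)-\beta_{i'}(u')=0\ \mbox{ in } E_A .
\end{gather*}
The second equation holds because $\sigma$ and $\sigma'$ are isotropic.

Consider this system modulo the maximal ideal. The third equation and (\ref{generic}) give $u=u'=0$. The second equation becomes $(y,\omega(\nu))=0$. Lemma \ref{rigid} and the first equation then give $y=0$. A map of finite free $R$-modules is injective if its reduction is. Hence $\sigma=\sigma'\in L\otimes R$. The assertion holds near $\nu$, and therefore on all of $\cp^1_A$.
\eproof

\subsection{Solving the equations}

By Lemma \ref{confine}, a point of $\cP(A)$ is a deformation of the hypercomplex structure of $\ft$, together with one deformed frame $\omega$ in $L\otimes A$ for each cell, up to a unit, such that $\alpha\circ\omega$ is a triple.

By Nakayama's lemma, $F_A$ is generated by the vectors coming from (C1), (C2) and their rotations. Each of these lies in a single block. So $F_A$ is a direct sum over the blocks. By Lemma \ref{linear} every block is then a hypercomplex submodule, and the components of a triple are triples.

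Up to a unit, the frame of (C0) is $\omega^{h_0}\circ g$ for a unique $g\in G(A)$. Therefore $\cP\cong G\times\cP_0$, where $\cP_0$ is defined by $g=1$. It remains to compute $\cP_0$.

On $\cP_0$, the cell (C0) says that the $j$-th block contains an element
\[
q_j=q_j^0+q_j^1e_1+q_j^2e_2+q_j^3e_3\in\bH\otimes A,
\]
reducing to $x_j$, with $I_aq_j=e_a$. This element determines the structure of the block:
\begin{equation}\label{block}
I_aq_j=e_a,\qquad I_ae_a=-q_j,\qquad I_ae_b=e_ae_b\quad(a\ne b).
\end{equation}

\begin{lemma}\label{hyperplane}
For the structure {\rm(\ref{block})} with $q_j=q$, the triples with values in the span of $1,e_2,e_3$ are the multiples of
\[
\bigl(-q^0-q^2e_2-q^3e_3,\quad q^1e_2-e_3,\quad e_2+q^1e_3\bigr).
\]
\end{lemma}
\bproof
Write $z=z_0q+z_1e_1+z_2e_2+z_3e_3$. The $e_1$-coordinates of $I_1z$, $I_2z$ and $I_3z$ are $z_0-z_1q^1$, $z_3-z_2q^1$ and $-z_2-z_3q^1$. Since $q^1$ is nilpotent, they vanish exactly when $z=z_1(q^1q+e_1)$. Now apply (\ref{block}).
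\eproof

Consider a cell (\ref{alpha}), and normalize its frame by $y_2(\omega_2)=1$. By Lemma \ref{hyperplane}, $\alpha\circ\omega$ is a triple if and only if, for all $j\in J$, the values of $(\ell_j,y_2,y_3)$ on $\omega_1,\omega_2,\omega_3$ are
\begin{equation}\label{values}
(q_j^0,\,q_j^3,\,-q_j^2),\qquad(0,\,1,\,q_j^1),\qquad(0,\,-q_j^1,\,1).
\end{equation}

For (C1) these are orthonormal coordinates on $L_0$. Orthogonality of $\omega_1$ to $\omega_2$ and $\omega_3$ gives $q_j^2=q_j^3=0$. A rotated cell gives $q_j^1=0$, and equality of the lengths gives $q_j^0=1$. Thus $q_j=1$ in each constant block. By (\ref{values}), the imaginary part of $q_j$ is the same for all $j\in J$. So (C3) shows that every $q_j$ lies in $A$.

For any cell (\ref{alpha}), condition (\ref{values}) now reads
\[
\omega_1=(h,0,0),\qquad\omega_2=(h',1,0),\qquad\omega_3=(h'',0,1),
\]
with $\ell_j(h)=q_j$ and $\ell_j(h')=\ell_j(h'')=0$ for $j\in J$. Orthogonality to $\omega_1$ and (\ref{span}) give $h'=h''=0$. What is left of the frame condition is $(h,h)=1$. The rotated cells behave in the same way.

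As observed after the table, $h$ is determined by the $q_j$, and it exists for all cells exactly when the $q_j$ satisfy (\ref{system}). Hence $\cP_0(A)$ is the set of solutions in $A$ of the system of Lemma \ref{normal} which reduce to $s$. The natural map $(\SO(3),1)\times(S,s)\to\cP$ is defined over $\bR$, and we have shown that it is bijective on $A$-points for all $A$. It is therefore an isomorphism of germs. This proves Proposition \ref{realize}.

\section{Deformation Theory}

\subsection{Hypercomplex deformations}

Apply the construction of Section \ref{bundles} to the data of Proposition \ref{realize}. The manifold $X$ does not depend on $s$. The metric on the base and the harmonic curvature depend smoothly on the numbers $x_j$, and we choose the connection to do so as well. This gives the family $\ci_s$.

If $Y_0$ is a torus, Lemma \ref{integrable} and Proposition \ref{periods}(c) prove Theorem \ref{thm1}. If $Y_0$ is a K3 surface, Lemma \ref{integrable} and Proposition \ref{periods}(a) prove Theorem \ref{thm2}(a).

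\subsection{Quaternionic deformations}

In the K3 case, Proposition \ref{periods}(b) gives $\Def(W)\cong\cP/G\cong\cP_0$. So the restriction to $\cP_0$ of the Kuranishi family of $W\to\cp^1$ is the Kuranishi family of $W$. It follows that $\Kur_q(\ci_s)\cong(S,s)$, and that all real members of this family are twistor spaces of hypercomplex structures. This proves Theorem \ref{thm2}(b).

\subsection{Deformations of HKT manifolds}

Let every $Y_i$ be the K3 surface with period $\omega^{h_0}$. Let $N_i$ be subspaces of $\ft_\bQ$, of dimension at most $19$, which together span $\ft_\bQ$. Choose surjections $\beta_i:H\to N_i$ which vanish on $L_0$. Then $\beta_i\circ\omega^i=0$, so (\ref{riemann}) holds and the curvature has type $(1,1)$ for all complex structures. These are the examples of Swann \cite{Swann}. Add a constant hyperhermitian metric on $\ft$ to the metric of $Y$. Its $(2,0)$-form is $\partial$-closed, since $\partial\theta^{1,0}=0$. So this metric is HKT.

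Let $\cQ$ be the scheme whose points are a hypercomplex structure on $\ft$ together with triples $\gamma_i$ having values in $N_i$. Near $\omega^{h_0}$, projection to $\Hom(\im\bH,L_0^\perp\otimes\bR)$ is a submersion on the manifold of orthonormal frames. Hence the formula $\gamma_i=\beta_i\circ\omega^i$ defines a smooth morphism from $\Kur(\ci)=\cP$ to $\cQ$. It sends the origin to the point given by the structure of $\ft$ and $\gamma=0$. Rescaling $\gamma$ is an automorphism of $\cQ$. To prove Theorem \ref{thm3}, it therefore suffices to find subspaces $N_i$ and a real point of $\cQ$ at which the germ of $\cQ$ is $(S,s)$ times a smooth germ.

Make the system of Lemma \ref{normal} homogeneous. That is, leave $x_0$ free, replace the other equations $x_j=1$ by $x_j=x_0$, and replace $x_c=x_b^2$ by $x_{b'}=x_b$ and $x_cx_0=x_bx_{b'}$, with a new variable $x_{b'}$. This multiplies the germ at $s$ by a line. Put $\ft=\bigoplus\bH_{x_j}$ as before. For subspaces $P,P'\subset\bQ^J$, define
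\[
N(P,P')=\bigl(P\otimes\langle e_2,e_3\rangle\bigr)\oplus\bigl(P'\otimes 1\bigr)
\]
inside the blocks indexed by $J$. Let $D\subset\bQ^J$ be the diagonal line. We take the following subspaces, all of dimension at most six:
\begin{enumerate}
\item[(i)] the hyperplanes $e_1^\perp,e_2^\perp,e_3^\perp$ of each block;
\item[(ii)] the diagonal copy of $\im\bH$ in the sum of all blocks;
\item[(iii)] $N(D,\bQ^J)$ with $J=\{0,j\}$, for each $j\ne0$;
\item[(iv)] $N(D,P')$ for each linear equation, where $J$ is its set of indices and $P'$ its solution space;
\item[(v)] $N(\{\lambda_c=\lambda_b,\ \lambda_{b'}=\lambda_0\},\ \{\lambda_c=\lambda_{b'},\ \lambda_b=\lambda_0\})$ with $J=\{c,b,b',0\}$, for each equation $x_cx_0=x_bx_{b'}$.
\end{enumerate}
For structures of the form (\ref{block}), Lemma \ref{hyperplane} identifies the triples in $N(P,P')$ with the vectors $(\lambda_j)_{j\in J}$ such that
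\begin{equation}\label{incidence}
(\lambda_j)\in P,\qquad(\lambda_jq_j^a)\in P\quad(a=1,2,3),\qquad(\lambda_jq_j^0)\in P'.
\end{equation}
In particular, for $q_j=x_j$ each subspace on the list contains a non-zero real triple, with all $\lambda_j\ne0$ in (iii)--(v). Fix such triples, taking $(e_1,e_2,e_3)$ in (ii). We compute the $A$-points of $\cQ$ at this point.

As in Section 4.4, the triples (i) force the structure to be a direct sum over the blocks. They impose no other condition, since the triples in a hyperplane of a block form a free module of rank one. The triple (ii) has the form $(ge_1,ge_2,ge_3)$ in every block, where $g\in\GL(3,A)$ reduces to the identity. Consider the group of triangular transformations of $\im\bH$ which preserve the flag $\langle e_3\rangle\subset\langle e_2,e_3\rangle$. Acting on all blocks at once, it preserves the subspaces (ii)--(v). By the Gram--Schmidt process, a unique element of this group and a unique element of $G(A)$, both reducing to the identity, bring $g$ to $1$. After splitting off a smooth factor we may thus assume $g=1$, so that the blocks have the form (\ref{block}).

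By (\ref{incidence}), the subspaces (iii) say that all $q_j$ have the same imaginary part, which is a free parameter. The subspaces (iv) impose the linear equations on the $q_j^0$. A subspace (v) gives
\[
\lambda_bq_c^0=\lambda_0q_{b'}^0,\qquad\lambda_bq_b^0=\lambda_0q_0^0 .
\]
These equations determine $\lambda_0/\lambda_b$ and impose $q_c^0q_0^0=q_b^0q_{b'}^0$. Each triple in (iii)--(v) retains one free scale. So the germ of $\cQ$ is $(S,s)$ times a smooth germ, and Theorem \ref{thm3} is proved.

\section{Moduli of Hypercomplex Structures}

We return to the manifold $X$ of Theorem \ref{thm2}. For $t=(g,s)\in\SO(3)\times S(\bR)$, let $\ci_t$ be the rotation of $\ci_s$ by $g$. This defines a continuous map $\Phi$ to ${\cal T}(X)$.

We use the fact that a hypercomplex map $u$ is affine for the Obata connections. Indeed, $\nabla du$ is symmetric and $\bH$-linear in each argument. Its value on $(I_1v,I_2v')$ is then both $I_1I_2$ and $I_2I_1$ applied to its value on $(v,v')$, so $\nabla du=0$.

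\begin{lemma}\label{open}
The map $\Phi$ is injective and open.
\end{lemma}
\bproof
Let $\varphi$ be an isomorphism from $\ci_t$ to $\ci_{t'}$ which is isotopic to the identity. Since $H^0(X_\nu,f^*\Theta_{Y_\nu})=H^0(Y_\nu,\Theta_{Y_\nu})=0$, the holomorphic vector fields on $X_\nu$ span precisely the vertical distribution. So $\varphi$ descends to a hypercomplex isomorphism $\psi$ of the bases. Being affine, $\psi$ permutes the de Rham factors $Y_i$.

On $H_2(Y,\bQ)=H^N$, the map $\psi_*$ fixes the image of $H_2(X,\bQ)$ pointwise. This image is $\ker\beta$. Let $i\neq i'$ and $y\in H$. By (\ref{delete}), some element of $\ker\beta$ has $i$-th component $y$ and $i'$-th component zero. It follows that $\psi$ does not send $Y_i$ to $Y_{i'}$, and then that $\psi_*$ is the identity. So the periods for $t$ and $t'$ agree up to scale. The cell (C0) gives $g=g'$, and the cells (C2) give $s=s'$.

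Now consider the map $\kappa$ of Section \ref{twistor} at $\ci_t$. By Propositions \ref{periods}(a) and \ref{realize}, its values lie in a neighborhood of $t$ in $\SO(3)\times S(\bR)$. An isomorphism between two of our torus fibrations preserves the fibers, as we have just seen. If it is close to the identity, it also preserves the periods. Hence $\kappa(\ci_{t'})=t'$ for $t'$ near $t$. Any hypercomplex structure $\ci'$ near $\ci_t$ is therefore isotopic to $\ci_{\kappa(\ci')}$. As $\kappa$ is continuous, $\Phi$ is open.
\eproof

\begin{lemma}\label{closed}
Let $\ci^m$ be hypercomplex structures on $X$ converging to $\ci^\infty$, and let $\varphi_m:(X,\ci^m)\to(X,\ci_{t_m})$ be isomorphisms. Then a subsequence of $\varphi_m$ converges smoothly to an isomorphism from $(X,\ci^\infty)$ to some $(X,\ci_t)$.
\end{lemma}
\bproof
We may assume that $t_m\to t$. Choose hyperhermitian metrics for the $\ci^m$ which converge smoothly. Fix $i$, and let $u_m:X\to Y_i$ be the $i$-th component of $f\circ\varphi_m$. It is affine, so $du_m$ intertwines the curvature tensors:
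\[
R^{Y_i}(du_mv,du_mv')\,du_mv''=du_m\bigl(R^{\ci^m}(v,v')v''\bigr).
\]
A K3 surface is not flat and $u_m$ is onto. So there is a point of $X$ at whose image $|R^{Y_i}|\ge c$, with $c>0$ independent of $m$. At this point $du_m$ is an $\bH$-linear map onto a quaternionic line. It is therefore $\lambda_m$ times a linear Riemannian submersion. The curvatures $R^{\ci^m}$ are uniformly bounded, so $c\lambda_m^3\le C\lambda_m$, and $\lambda_m$ is bounded.

The connection on $Y_i$ is metric, and the Obata connections of the $\ci^m$ converge. Hence $\nabla du_m=0$ bounds $du_m$ uniformly on $X$. Differentiating this equation bounds all higher derivatives. Thus $f\circ\varphi_m$ is bounded in $C^\infty$.

Let $\theta_m$ be the pull-back by $\varphi_m$ of the connection form of $\ci_{t_m}$. By the above, $d\theta_m$ is bounded in $C^\infty$. With respect to $I_1$ on $X$ and on $\ft$, the form $\theta_m$ has type $(1,0)$. The operator $\overline\partial$ on such forms has injective symbol, so in Sobolev norms
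\[
\|\theta_m\|_{k+1}\le C_k\bigl(\|d\theta_m\|_k+\|\theta_m\|_0\bigr)
\]
uniformly in $m$. If $\|\theta_m\|_0$ were unbounded, a subsequence of $\theta_m/\|\theta_m\|_0$ would converge to a non-zero closed $(1,0)$-form for $\ci^\infty$. As $X$ is simply connected, this would be the differential of a non-constant holomorphic function on a compact manifold. So $\theta_m$ is bounded in $C^\infty$.

Since $TX=f^*TY\oplus\ft$, the maps $\varphi_m$ are bounded in $C^\infty$. A subsequence converges to a surjective hypercomplex map $\varphi$. Its differential is parallel, so it has constant rank, and this rank is maximal by Sard's theorem. Therefore $\varphi$ is a covering of the simply connected manifold $X$, that is, a diffeomorphism.
\eproof

If the $\varphi_m$ are isotopic to the identity, so is their limit. Hence the image of $\Phi$ is closed. Together with Lemma \ref{open}, this proves Theorem \ref{thm4}.

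\begin{corollary}
Every non-empty compact real algebraic set, and every closed smooth manifold, is homeomorphic to a union of connected components of ${\cal T}(X)/\SO(3)$ for some simply connected compact manifold $X$.
\end{corollary}
\bproof
A closed smooth manifold is diffeomorphic to a real algebraic set, by the Nash--Tognoli theorem \cite[Chapter 14]{BCR}. Let the coefficients in the equations of a real algebraic set vary. By semialgebraic triviality \cite[Section 9.3]{BCR}, the topological type is constant on the pieces of a finite partition of the space of coefficients into semialgebraic sets defined over $\bR\cap\overline\bQ$. Each piece has a point with real algebraic coordinates. Now apply Theorem \ref{thm4}.
\eproof

\begin{remark}
{\rm Theorem \ref{thm2}(b) cannot hold for all schemes over $\bR$. There are countably many closed smooth manifolds, and the space of quaternionic structures on each is second countable. A structure with zero-dimensional Kuranishi space has an open isomorphism class. So only countably many zero-dimensional germs occur. On the other hand, the algebras
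\[
\bR[u,v]\big/\bigl((uv(u-v)(u-\lambda v))+(u,v)^5\bigr),\qquad\lambda\in\bR,
\]
fall into uncountably many isomorphism classes.}
\end{remark}

\begin{remark}
{\rm The dimension of our manifolds grows with the number of operations needed to define $S$, and we do not know whether universality holds in a fixed dimension. Also, the structures in Theorem \ref{thm1} are not abelian, because (\ref{curvature}) is not zero. We do not determine which singularities occur for abelian hypercomplex nilmanifolds, the class which contains the examples of \cite{GPP}.}
\end{remark}

\end{document}
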